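\documentclass[12pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{DATA ANALYSIS: THE SINGULAR SPECTRUM OF LOCAL APPROXIMATION AND THE OPTIMAL FORECAST OF NOISY CHAOTIC SERIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the forecast of a chaotic series from $n$ values measured with Gaussian noise of a fixed level $\sigma$. In numerical tests, Local Approximation (LA) is known to gain from filtering by Singular Spectrum Analysis (SSA). Here the singular spectrum is taken of the local averaging operator instead of the delay matrix. It defines a dimension $d(\sigma)$. We construct a forecast, given neither the system nor $\sigma$, whose mean square error exceeds the ideal one by at most $n^{-2/(2+d(\sigma))+o(1)}$. This holds at every noise level for H\"older observables of mixing hyperbolic maps with Gibbs measures. On every bounded open class of potentials and observables, no method has a better exponent. The dimension does not increase with the noise, and $d(\sigma)\sim\log\log\sigma/\log\sigma$ as $\sigma\to\infty$.
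\end{abstract}

\section{Introduction}

A record of measurements is often all that is known about a system whose future has to be predicted. If the system is chaotic and the measurements are noisy, the forecast error has two parts. One would remain even if the equations were known. The other is the price of learning from a finite record, and only this part depends on the method. We determine how fast it can decrease with the length of the record.

The LA method of Farmer and Sidorowich \cite{FS} predicts from past fragments of the series that resemble the latest one. Noise spoils the choice of these neighbors. Loskutov, Istomin and Kotlyarov \cite{LIK} therefore filtered the series by SSA \cite{BK} before applying LA. They showed numerically, on two systems, that this SSA-LA method is more accurate than LA. They gave no error bound, and pointed to the length of record required under strong noise as the main obstacle to LA. Filtering cannot in general restore the clean series, since homoclinic orbits cannot be told apart with certainty under Gaussian noise \cite{La,LN}.

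The closest rigorous results are the following. Steinwart and Anghel \cite{SA} proved that support vector machines learn the best forecast based on one noisy state when the noise is bounded. Hang and Steinwart \cite{HS} studied this setting quantitatively. Han, Jiang and Wu \cite{HJW} compared a forecast with the best one based on the whole record. For hidden Markov models with a fixed number of states, including Gaussian emissions, they found the optimal Kullback--Leibler risk $\Theta(\log n/n)$. Sources with unbounded memory were treated without noise in \cite{WHS}, and Gaussian mixtures of fixed dimension in \cite{JPW}. A noisy chaotic series has infinitely many hidden states and requires delay vectors of growing dimension, so these results do not give its optimal rate.

In this paper we find the optimal exponent for every noise level, together with a generalization of SSA-LA that attains it. All results are analytical.

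\section{Methods of describing a noisy series}

\subsection{The series and its delay vectors}

Let $\Omega$ be a two-sided mixing topological Markov chain on $D$ symbols, with more than one point, and let $S$ be the shift. Words are always admissible. There is $\gamma\ge1$ such that any two words can be joined by a word of any prescribed length $\ge\gamma$.

Fix $0<\theta<1$. Consider functions $f=\sum_I f_I$, where $I$ runs over finite intervals of integers containing $0$ and $f_I(\omega)$ depends only on $\omega_I$. Put
\[
\|f\|_\theta=\inf\sum_I\theta^{-|I|}\|f_I\|_\infty ,
\]
the infimum being over such decompositions. This defines a Banach algebra $\mathcal H$, in which functions of finitely many symbols are dense. Every H\"older function belongs to $\mathcal H$ if $\theta$ is close enough to $1$.

A \emph{system} is a pair $P=(\varphi,H)\in\mathcal H^2$. Let $\mu$ be the Gibbs measure of $\varphi$. It is the unique measure whose conditional law on any finite interval, given the other symbols, is proportional to $\exp\sum\varphi_I(S^t\omega)$, summed over the terms meeting that interval \cite{Ru}. We observe
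\begin{equation}\label{model}
Y_t=x_t+\sigma\xi_t,\qquad x_t=H(S^t\omega),\qquad \omega\sim\mu ,
\end{equation}
where the $\xi_t$ are independent standard normal variables, independent of $\omega$. By Markov partitions \cite{Bo}, this includes every H\"older observable of a mixing $C^2$ Axiom A attractor with its physical measure, and of a horseshoe with any H\"older equilibrium state.

We use two standard distortion bounds, whose constants are uniform on bounded subsets of $\mathcal H$:
\begin{gather}
\sum_{t\in E}|f(S^t\omega)-f(S^t\omega')|\le C\quad\text{if $\omega=\omega'$ on an interval $E$},\label{dist}\\
C^{-1}\le \mu[v]\Big/\Big(c_m\exp\sum_{t=1}^m\varphi(S^t\omega)\Big)\le C\quad\text{if }\omega\in[v].\label{gibbs}
\end{gather}
Here $[v]$ is the cylinder of a word on $1,\dots,m$, and $c_m$ does not depend on $v$.

Fix a forecast length $T\ge1$. The ideal forecast is $F_P=\E[x_{n+T}\mid Y_1,\dots,Y_n]$. The \emph{excess error} of a forecast $\hat F=\hat F(Y_1,\dots,Y_n)$ is
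\[
\mathcal R_n(\hat F,P)=\E(\hat F-x_{n+T})^2-\E(F_P-x_{n+T})^2=\E(\hat F-F_P)^2 .
\]

A \emph{library} is a finite set $V$ with positive probability weights $w(v)$ and vectors $x(v)\in\R^m$. The \emph{delay library} of length $m$ consists of the words $v$ on $1,\dots,m$, with $w(v)=\mu[v]$ and $x(v)=(H(S^t\omega^v))_{t=1}^m$ for some chosen $\omega^v\in[v]$.

\subsection{Local approximation under noise}

Let $g$ be the density of $N(0,\sigma^2I)$ in the appropriate dimension. A noisy vector $y$ from a library has density $q(y)=\sum_vw(v)g(y-x(v))$. The best estimate of a quantity $u(v)$ is
\[
\E[u(v)\mid y]=\sum_vu(v)w(v)g(y-x(v))\big/q(y).
\]
This is LA of order zero with Gaussian weights for the neighbors. We call $u\mapsto\E[u(v)\mid y]\in L^2(q)$ the \emph{LA operator} $A$. Multiplying by $\sqrt q$, we also view it as an operator into $L^2(dy)$ with columns $w(v)g(\cdot-x(v))/\sqrt q$. Adding noise or discarding coordinates of $y$ multiplies $A$ on the left by a contraction.

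The length of the past that matters is controlled by Doeblin's coupling argument, in the following form.

\begin{lemma}\label{forget}
Consider a Gibbs distribution on words whose terms are supported on intervals of length at most $r$. Take disjoint stretches of $\gamma+r$ sites. Suppose that the sup norms of the terms meeting the first $\gamma$ sites of the $j$th stretch sum to at most $\beta_j$. Then changing the symbols to the left of all stretches changes the conditional law of those to the right by at most $\prod_j(1-D^{-\gamma}e^{-2\beta_j})$ in total variation. The mirror statement also holds.
\end{lemma}

\begin{proof}
Fix the symbols before the $j$th stretch and sum over its first $\gamma$ symbols. The weight of each continuation is a quantity independent of the past, times a factor in $[e^{-\beta_j},D^\gamma e^{\beta_j}]$. Two pasts can therefore be coupled to agree on the remaining $r$ sites with probability at least $D^{-\gamma}e^{-2\beta_j}$. After that their conditional laws coincide.
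\end{proof}

\subsection{Singular spectrum of the LA operator}

Write $\|A\|_p$ for the $\ell^p$ quasi-norm of the singular values of $A$, $p>0$. For an operator from $\R^V$ to a Hilbert space put
\[
N_p(A)=\inf_\pi\|A\pi^{-1/2}\|_p ,
\]
where $\pi$ runs over positive diagonal matrices of trace one. Zero columns are discarded. The \emph{principal components} of $A$ are the left singular vectors of $A\pi^{-1/2}$ for an optimal $\pi$. This optimization is a variant of Lewis's change of density \cite{Le}.

Throughout, $1/s=1/p+1/2$ and $\kappa=\min(s,1)$. We use H\"older's inequality for the quasi-norms $\|\cdot\|_p$ and the subadditivity of $\|\cdot\|_p^{\min(p,1)}$ \cite{Mc}.

\begin{lemma}\label{norm}
The infimum is attained, and $N_p(A)=\max_R\|AR\|_s$ over matrices $R$ whose rows have Euclidean norm at most $1$. Moreover:
\begin{enumerate}
\item[(a)] $N_p^\kappa$ is subadditive, and $N_p(A\otimes A')=N_p(A)N_p(A')$;
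\item[(b)] $N_p(A_1AA_2)\le\|A_1\|\,N_p(A)\,\|A_2\|_{\infty\to\infty}$;
\item[(c)] $Au$ lies within $k^{-1/p}N_p(A)\|u\|_\infty$ of the span of the first $k$ principal components;
\item[(d)] an LA operator satisfies $1\le N_p(A)\le|V|^{1/p}$ and $\|AR\|_2\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\pi$ and $R$,
\[
\|AR\|_s\le\|A\pi^{-1/2}\|_p\|\pi^{1/2}R\|_2\le\|A\pi^{-1/2}\|_p .
\]
The right side is smooth in $\pi$, because the rank is constant, and it tends to infinity at the boundary. Put $X=\pi^{-1/2}A^*A\pi^{-1/2}$ and $Z=\operatorname{tr}X^{p/2}$. Then $\partial Z/\partial\log\pi_v=-\frac p2(X^{p/2})_{vv}$, so at a minimum
\begin{equation}\label{lewis}
(X^{p/2})_{vv}=Z\pi_v .
\end{equation}
Whenever (\ref{lewis}) holds, $R=Z^{-1/2}\pi^{-1/2}X^{p/4}$ has unit rows and $\|AR\|_s=Z^{1/s-1/2}=Z^{1/p}$. This proves the formula.

The formula gives subadditivity and (b). Products of optimal $\pi$ and of optimal $R$ give the two inequalities for a tensor product. For (c), note that $|\pi^{1/2}u|\le\|u\|_\infty$ and that the $k$th singular value is at most $k^{-1/p}N_p(A)$. For (d), use $\|A\mathbf 1\|=1$ and the fact that $A\,\mathrm{diag}(w)^{-1/2}$ is a contraction.
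\end{proof}

Call two libraries in $\R^m$ \emph{$\delta$-close} if there are maps $V\to V'$ and $V'\to V$, each at most $e^{\delta m}$-to-one, which change the logarithm of a weight by at most $\delta m$ and a vector by at most $\delta\sqrt m$.

\begin{lemma}\label{close}
Fix $D,B,K,\sigma,p$ and $\varepsilon>0$. There are $\delta>0$ and $m_0$ with the following property. If $m\ge m_0$, any two $\delta$-close libraries with at most $D^m$ elements and coordinates in $[-B,B]$ satisfy
\[
|\log(q/q')|\le\varepsilon m\ \text{ on the ball }|y|^2\le Km,\qquad N_p(A)\le e^{\varepsilon m}N_p(A').
\]
\end{lemma}

\begin{proof}
Let $v'$ be the image of $v$ and $\Delta_v=x(v)-x'(v')$. Then
\begin{equation}\label{ratio}
w(v)g(y-x(v))=w'(v')g(y-x'(v'))\,c_v\,e^{\langle y,\Delta_v\rangle/\sigma^2},\qquad|\log c_v|\le C\delta m .
\end{equation}
On the ball, $\sum_t|y_t\Delta_{v,t}|/\sigma^2\le\delta'm$ with $\delta'=\delta\sqrt K/\sigma^2$. Summing (\ref{ratio}), and doing the same for the other map, gives the first claim.

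By Lemma~\ref{norm}(a), an operator with at most $D^m$ columns of norm at most $D^{-m/\kappa}$ has $N_p\le1$. The part of a column of $A$ outside the ball has squared norm at most $\int_{|y|^2>Km}g(y-x(v))\,dy$. After enlarging $K$, this part of $A$ therefore has $N_p\le1$.

On the ball, replace the last exponential in (\ref{ratio}) by its Taylor polynomial of degree $j=\lceil\eta m\rceil$. The relative error is at most $e^{2\delta'm}(e\delta'/\eta)^{\eta m}$. If $\delta$ is small in terms of $\eta$, the error operator also has $N_p\le1$.

Expand the polynomial into monomials $y^\alpha\Delta_v^\alpha/(\alpha!\,\sigma^{2|\alpha|})$. Each is a function of $y$ times a function of $v$, and is bounded by $e^{\delta'm}$. Each thus contributes an operator $A_1A'A_2$ with $\|A_1\|\,\|A_2\|_{\infty\to\infty}\le e^{C\delta m}$, where $A_1$ is multiplication by $y^\alpha\sqrt{q'/q}$ on the ball. Hence
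\[
N_p(A)^\kappa\le2+\binom{m+j}{j}e^{C\delta m}N_p(A')^\kappa .
\]
Since $N_p(A')\ge1$, it remains to choose $\eta$ small and then $\delta$ small.
\end{proof}

Let $A_m$ be the LA operator of the delay library. Cut $1,\dots,m$ into blocks of length $\ell$ and one shorter block. A word can be cut into such blocks, and any blocks can be glued by changing at most $\gamma$ symbols per junction. By (\ref{dist}) and (\ref{gibbs}), the delay library is $O(\ell^{-1/2})$-close to the product of the block libraries. Lemmas~\ref{norm}(a) and \ref{close} show that $m^{-1}\log N_p(A_m)$ is a Cauchy sequence. So the limit
\begin{equation}\label{psi}
\Psi_P(p)=\lim_{m\to\infty}\frac1m\log N_p(A_m)
\end{equation}
exists, uniformly on bounded sets of systems. By Lemma~\ref{close} it is continuous in $P$ and independent of the points $\omega^v$. It does not increase in $p$.

We define the \emph{effective dimension} of a system, and of a class $\cU$, by
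\begin{equation}\label{dim}
d_P(\sigma)=\inf\{p>0:\ \Psi_P(p)\le\log(1/\theta)\},\qquad d_{\cU}(\sigma)=\sup_{P\in\cU}d_P(\sigma).
\end{equation}
This is an analogue of Bowen's dimension equation, with singular values in place of the sizes of cylinders.

\section{Generalization of SSA-LA. The optimal forecast}

\subsection{Algorithm}

The algorithm uses only the data and $T$. For large $n$ put
\begin{gather*}
L=\log n,\qquad b=L^{3/5},\qquad M=\lceil e^{L^{7/10}}\rceil,\qquad J=\lfloor\sqrt{\log L}\rfloor,\\
\Lambda=L\sqrt J,\qquad r_i=J^i\lceil L^{4/5}\rceil\quad(1\le i\le J+1).
\end{gather*}
Thus $M=n^{o(1)}$ and $r_i=L^{4/5+o(1)}$.

\medskip
{\bf 1. Delay vectors.} Let $O=\{-M+1,\dots,0\}\cup\{T\}$, $G=[-b,b]^O$ and $\nu=\lfloor n/(10M)\rfloor-1$. Form $Z_j=(Y_{5Mj+t})_{t\in O}$ for $1\le j\le2\nu$. Let $W$ be the vector of the last $M$ observations.

\medskip
{\bf 2. Coarse models.} A \emph{candidate} consists of a mixing chain on at most $J$ symbols, a fraction $p>0$ with numerator and denominator at most $J$, a number $\sigma'>0$, and functions $f^0_I,f^1_I,f^2_I$ for $|I|\le r_J$. The number $\sigma'$ and the values of the functions lie in $n^{-3}\mathbb Z\cap[-J,J]$. The logarithm of the number of candidates is $O(r_J^2J^{r_J}L)=n^{o(1)}$.

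For $i\le J$, a word $v$ on the window $[-2M,M]$ and $y\in\R^O$, put
\begin{equation}\label{energy}
\Phi_i(y,v)=\sum_{|I|\le r_i}\ \sum_{t+I\subset[-2M,M]}\big[f^0_I+\mathbf 1_{t\in O}(y_tf^1_I+f^2_I)\big](S^tv).
\end{equation}
Model $i$ is the law of $(y,v)$ proportional to $\exp(\Phi_i-|y|^2/2\sigma'^2)$. Denote its expectation by $\E_i$ and its density of $y$ by $q_i$.

\medskip
{\bf 3. Filtration by the singular spectrum.} Take any $i\le J$ and any disjoint subsets $E,\Gamma$ of the window, each a union of at most $2L^{1/5}$ intervals, with $|\Gamma|\le5\Lambda/J$. For each configuration $z$ on $\Gamma$ form the operator
\begin{equation}\label{op}
u\longmapsto\E_i[u(v_E)\mathbf 1\{v_\Gamma=z\}\mid y]\in L^2(q_i).
\end{equation}
Keep its first $k=\lceil n^{p/(2+p)}\rceil$ principal components and multiply them by all $y^\alpha q_i(y)$ with $|\alpha|\le L^{1/5}$. All the resulting functions together span a space $\mathcal V\subset L^2(G,dy/q_1)$, and
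\begin{equation}\label{dimV}
\dim\mathcal V\le k\,M^{O(L^{1/5})}J^{1+5\Lambda/J}=k\,n^{o(1)} .
\end{equation}

{\bf 4. Forecasting.} With an orthonormal basis $(h_l)$ of $\mathcal V$, put
\[
\hat q(y)=\frac1\nu\sum_{j=1}^{\nu}\sum_l\frac{h_l(y)h_l(Z_j)}{q_1(Z_j)},\qquad
\hat F(W)=\frac{\int y_T\,\hat q(W,y_T)\,dy_T}{\int\hat q(W,y_T)\,dy_T},
\]
and clip $\hat F$ to $[-b,b]$. The sum over $l$ measures the similarity of two delay vectors and replaces the choice of neighbors.

\medskip
{\bf 5. Choice of the candidate.} Use the candidate with the least squared error in predicting the last coordinate of $Z_{\nu+1},\dots,Z_{2\nu}$ from the other coordinates. A forecast is set to $0$ if its denominator vanishes or some observation exceeds $b$ in modulus. Call the result $\hat F_n$.

\subsection{Analytical results}

Fix any $\Omega$, $\theta$, $\sigma>0$ and $T$.

\begin{theorem}\label{up}
For every nonempty bounded class $\cU\subset\mathcal H^2$,
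\[
\sup_{P\in\cU}\mathcal R_n(\hat F_n,P)\le n^{-2/(2+d_{\cU}(\sigma))+o(1)} .
\]
\end{theorem}

The class may be a single system, so the algorithm adapts to the dimension of the system that produced the data.

\begin{theorem}\label{low}
If $\cU$ is nonempty, bounded and open, then
\[
\inf_{\hat F}\sup_{P\in\cU}\mathcal R_n(\hat F,P)=n^{-2/(2+d_{\cU}(\sigma))+o(1)} .
\]
The infimum is over all forecasts, including those that know $\cU$ and $\sigma$.
\end{theorem}

\begin{theorem}\label{prop}
{\rm(a)} The dimension $d_P(\sigma)$ does not increase with $\sigma$ and is at most $h_{\rm top}(\Omega)/\log(1/\theta)$.

{\rm(b)} For the full shift on $\{-1,1\}$ with $\varphi=0$ and $H=\omega_0$, that is, for the baker's map with a sign observable, $d=d_P(\sigma)$ is the root of
\[
\theta^d(1+\eta^{d/2})=1,\qquad\eta=\E\tanh^2\big((1+\sigma\xi_0)/\sigma^2\big).
\]

{\rm(c)} For every nonempty bounded open $\cU$, we have $d_{\cU}(\sigma)>0$ for all $\sigma$, and
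\[
d_{\cU}(\sigma)\sim\frac{\log\log\sigma}{\log\sigma}\qquad(\sigma\to\infty).
\]
\end{theorem}

For example, take $\theta=1/2$ in (b). As $\sigma\to0$ we have $d\to1$, and the exponent tends to $2/3$. At the noise level where $\eta=1/4$, the number $2^d$ is the golden ratio and the exponent is about $0.74$.

\subsection{Proof of Theorem~\ref{up}}

Fix a rational $p>d_{\cU}(\sigma)$, so that $\Psi_P(p)\le\log(1/\theta)$ on $\cU$. Fix also $\vartheta\in(\theta,1)$. All estimates are uniform on $\cU$. \emph{Negligible} means $O(n^{-a})$ for every $a$.

Decompose $f^0=\varphi$, $f^1=H/\sigma^2$ and $f^2=-H^2/2\sigma^2$ so that $\sum_I\theta^{-|I|}\|f^j_I\|_\infty\le C$. Round the components with $|I|\le r_J$ toward zero to the grid, and round $\sigma$ upward to $\sigma'$. Together with $\Omega$ and $p$ this gives a candidate. Let $\Phi$ be the sum (\ref{energy}) without the restriction on $|I|$. Let $q$ be the probability density on $G$ proportional to $\sum_v\exp(\Phi-|y|^2/2\sigma'^2)$.

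\medskip
{\bf 1. Reduction to independent vectors.} Outside an event of negligible probability, $|Y_t|\le b$ for $1\le t\le n+T$. Condition on such observations, or on none, and on the symbols outside an interval of length $O(M)$. The symbols inside then have a Gibbs distribution built from shifts of the unrounded terms $f^0_I$, $Y_tf^1_I$, $f^2_I$. Deleting the terms longer than $L^2$ changes it negligibly. After this deletion Lemma~\ref{forget} applies with $\beta_j\le Cb$. The influence across $M/4$ sites is at most $(1-e^{-Cb})^{cM/L^2}$, which is negligible.

Apply this to the posterior on $[n-M/2,n+M/2]$, whose remaining terms involve only $W$. We find that
\begin{equation}\label{window}
\E\big(F_P-\E[x_{n+T}\mid W]\big)^2\ \text{ is negligible.}
\end{equation}
Next apply it to the prior on the disjoint windows around the delay vectors. Up to negligible total variation, these vectors are independent and their laws do not depend on the boundary conditions of the windows. Rounding changes each density on $G$ by a factor $1+O(n^{-3+o(1)})$. So $Z_1,\dots,Z_{2\nu},(W,Y_{n+T})$ are within total variation $n^{-2+o(1)}$ of independent vectors with density $q$.

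For responses bounded by $b$, a change $\delta$ in total variation changes all squared errors, and hence the excess errors, by $O(b^2\delta)$. We may therefore assume that the vectors are independent with density $q$, and compare $\hat F_n$ with the regression function $F$ of $q$.

\medskip
{\bf 2. Expansion of the long terms.} The \emph{length} of a term of $\Phi$ is $|I|$, and its support is $t+I$. With sup norms over $y\in G$ and $v$, the terms $f$ of length $|f|>r_1$ satisfy
\begin{equation}\label{small}
\sum_f\vartheta^{-|f|}\|f\|\le CMb\,(\theta/\vartheta)^{r_1}=o(1).
\end{equation}
Each $q_i$ is a Gaussian mixture with bounded means, so it gives mass $1-o(1)$ to $G$. Hence $q_i/q\to1$ uniformly on $G$.

Expand $e^{\Phi-\Phi_1}$ as a power series in these terms. By a \emph{monomial} we mean a product of terms together with its factorial coefficient. Its length is the sum of the lengths of its factors. By (\ref{small}), a monomial of length $l$ is bounded by $2\vartheta^l$. The sum of the norms of all monomials longer than $\Lambda$ is at most $2\vartheta^\Lambda$, which is negligible. A monomial of length at most $\Lambda$ has at most $L^{1/5}$ factors, chosen among $O(M\Lambda^2)$ terms. So there are $n^{o(1)}$ such monomials.

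For $i\le J$, call the band $(r_i,r_{i+1}]$ \emph{light} for a monomial if its factors with lengths in this band have total length at most $\Lambda/J$. Every monomial of length at most $\Lambda$ has a light band. Let $\mathcal M_i$ be the set of monomials of length at most $\Lambda$ whose highest light band is the $i$th and whose factors are all longer than $r_i$.

The expansion of $\sum_ie^{\Phi_i-\Phi_1}\sum_{\Pi\in\mathcal M_i}\Pi$ contains each monomial at most once, since the monomial determines $i$ and $\Pi$. It contains all monomials of length at most $\Lambda$. Consequently, on $G$,
\begin{equation}\label{expand}
q=\sum_{i\le J}c_i\,q_i\sum_{\Pi\in\mathcal M_i}\E_i[\Pi\mid y]+O(\vartheta^\Lambda)\,q_1,
\end{equation}
with constants $c_i=1+o(1)$.

Fix $\Pi\in\mathcal M_i$. Let $E$ be the union of the supports of its factors longer than $r_{i+1}$. It has at most $\Lambda/r_{i+1}$ components. Let $\Gamma$ consist of the window sites outside $E$ that lie within distance $2r_i$ of $E$ or in the support of another factor. Then
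\[
|\Gamma|\le4r_i\Lambda/r_{i+1}+\Lambda/J=5\Lambda/J=o(L),
\]
so $(E,\Gamma)$ occurs in the algorithm. Moreover,
\begin{equation}\label{mono}
\Pi=y^\alpha\sum_zu_z(v_E)\mathbf 1\{v_\Gamma=z\},\qquad|\alpha|\le L^{1/5},\qquad b^{|\alpha|}\|u_z\|_\infty\le2\vartheta^{|E|}.
\end{equation}

{\bf 3. The spectrum of the operators (\ref{op}).} We claim that for these $E,\Gamma$ and every $z$,
\begin{equation}\label{claim}
N_p\le n^{o(1)}\vartheta^{-|E|}.
\end{equation}
In model $i$, given $v$, the $y_t$ are independent Gaussians with variance $\sigma'^2$ and means $x'_t=\sigma'^2\sum_{|I|\le r_i}f^1_I(S^tv)$. Only terms within the window are included. The law of $v$ is Gibbs, with the terms $f^0_I$ and, at times in $O$, the terms $f^2_I$ and $x_t'^2/2\sigma'^2$. All of them have length less than $2r_i$.

Let $\hat E$ be the set of window sites at distance less than $r_i$ from $E$. Given $v_\Gamma=z$, the pair $(v_E,y_{\hat E\cap O})$ is independent of the other variables. Consider the library of the compatible $v_E$, with their conditional weights and the vectors $(x'_t)_{t\in\hat E}$. By the tower property, (\ref{op}) is a contraction times the LA operator of this library at noise level $\sigma\le\sigma'$.

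Fix $\varepsilon>0$. If $|E|\le\varepsilon L$, Lemma~\ref{norm}(d) gives $N_p\le D^{\varepsilon L/p}$. Otherwise put $m=|\hat E|$. Then $E$ has $o(m)$ components and $|\hat E\setminus E|=o(m)$. The means $x'_t$ differ from $H(S^t\omega)$ by $o(1)$ on average. The $f^2$ terms cancel $x_t'^2/2\sigma'^2$ up to $o(1)$ per site.

Map $v_E$ to a word of length $m$ by writing the components of $\hat E$ one after another and repairing the junctions. Conversely, read $v_E$ from a word of length $m$ and repair the ends of each component to fit $z$. Both maps alter or discard $o(m)$ symbols. By (\ref{dist}) and (\ref{gibbs}), our library is $o(1)$-close to the delay library of length $m$. Lemma~\ref{close} and the uniform limit (\ref{psi}) give
\[
N_p\le\theta^{-m}e^{o(m)}\le\vartheta^{-|E|}.
\]
As $\varepsilon$ is arbitrary, (\ref{claim}) follows.

\medskip
{\bf 4. The error.} Apply Lemma~\ref{norm}(c) to each $u_z$. The powers of $\vartheta$ in (\ref{mono}) and (\ref{claim}) cancel, and there are $n^{o(1)}$ pairs $(\Pi,z)$. By (\ref{expand}), the distance from $q$ to $\mathcal V$ is at most $n^{o(1)}k^{-1/p}$.

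Each coefficient of $\hat q$ is an unbiased estimate of the corresponding coefficient of $q$, with variance at most $\nu^{-1}\int h_l^2q/q_1^2\le2/\nu$. By (\ref{dimV}),
\[
\E\int_G\frac{(\hat q-q)^2}{q}\le n^{o(1)}\big(k^{-2/p}+k/n\big)=n^{-2/(2+p)+o(1)} .
\]
For fixed $W$ put $a=\int q\,dy_T$ and $\Delta=\int|\hat q-q|\,dy_T$. Then $|\hat F-F|\le4b\Delta/a$. For $\Delta\le a/2$ this follows from the formula for $\hat F$, and otherwise from the clipping. By the Cauchy--Schwarz inequality,
\[
\E(\hat F-F)^2\le16b^2\,\E\int_G(\hat q-q)^2/q .
\]

Finally we use \cite[Theorem 7.1]{GKKW}. It states that if the responses and $Q$ competing predictors are bounded by $b$, then selection on $\nu$ independent test pairs gives an excess error of at most twice the least one plus $Cb^2(1+\log Q)/\nu$. Here the added term is $n^{-1+o(1)}$. Letting $p\downarrow d_{\cU}(\sigma)$ proves the theorem. \qed

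\subsection{Proof of Theorem~\ref{low}}

Only the lower bound remains. Take $0<p<d_{\cU}(\sigma)$; positivity of the dimension is proved independently in Section~\ref{sprop}. By continuity of $\Psi$ there is $P\in\cU$ with $\Psi_P(p)>\log(1/\theta)$ whose $\varphi$ and $H$ depend only on $\omega_{[-r,r]}$, for some $r$. Unmarked expectations and $L^2$ norms refer to $P$.

\medskip
{\bf 1. Patterns.} Choose a periodic sequence and a word $\mathbf c$ that does not occur in it, with $|\mathbf c|\ge2r+T$. For large $\ell$, let $V$ be the set of words $v$ of length $\ell$ such that $\mathbf cv\mathbf c$ is admissible. Let $w(v)$ be the conditional probability of $v$ given the two copies of $\mathbf c$. Let $x(v)$ be the signal on the \emph{zone} of $v$, meaning the $\ell+2r$ times within distance $r$ of it.

This library is $O(\ell^{-1/2})$-close to a delay library. For all large $\ell$ its operator $A$ therefore satisfies
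\begin{equation}\label{big}
N:=N_p(A)>\theta^{-(\ell+|\mathbf c|)} .
\end{equation}
Since $N>1$, there are $\mathbf a,\mathbf a'\in V$ with $x(\mathbf a)\ne x(\mathbf a')$. Let $\chi$ be the positive multiple of $\mathbf 1_{\mathbf a}/w(\mathbf a)-\mathbf 1_{\mathbf a'}/w(\mathbf a')$ with sup norm $1$.

A \emph{pattern} is a word
\[
\mathbf c_0\,\mathbf c\,v_0\,\mathbf c\,v_1\cdots\mathbf c\,v_{k+1}\,\mathbf c,\qquad v_j\in V.
\]
The fixed word $\mathbf c_0$ consists of $\ell+2|\mathbf c|$ symbols of the periodic sequence and $\gamma$ connecting symbols. The length of a pattern is $m=k(\ell+|\mathbf c|)+O(1)$. In every proper suffix of length at least $|\mathbf c|$, the word $\mathbf c$ first appears earlier than it does in a pattern. So two occurrences of patterns share fewer than $|\mathbf c|$ sites, and changing the free words $v_j$ neither creates nor destroys an occurrence. Given the \emph{skeleton}, that is, everything except these free words, they are independent with law $w$.

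For $u:V^k\to[-\frac12,\frac12]$, let $\psi_u=\chi(v_0)u(v_1,\dots,v_k)\chi(v_{k+1})$ if a pattern starts at time $0$, and $\psi_u=0$ otherwise. Put
\[
P_u=(\varphi+\log(1+\psi_u),\,H).
\]
If $\|u\|_\infty=o(\theta^m)$, then $P_u\in\cU$ for large $k$.

The Gibbs measure of $P_u$ is obtained from $\mu$ by redrawing the free words of each occurrence independently from $(1+\psi_u)w^{\otimes(k+2)}$. Indeed, the redrawn measure is the weak limit of $\prod_{|t|\le j}(1+\psi_u\circ S^t)\,\mu$. For large $j$ these measures have the required conditional laws on any fixed interval.

Write $|u|_A=\|A^{\otimes k}u\|$. The observations on the zones of one occurrence have $\chi^2$-divergence $\|A\chi\|^4|u|_A^2\le|u|_A^2$ from their law under $P$.

\medskip
{\bf 2. Hypotheses.} Let $R$ attain the maximum in Lemma~\ref{norm}, and let $\tau_j\le1$ be the singular values of $AR$. The probabilities $\tau_j^s/N^s$ have entropy $h>0$, since $N>1$. Count the sequences of $k$ indices whose frequencies are closest to these probabilities. This shows that $(AR)^{\otimes k}$ has orthonormal right singular vectors $f_1,\dots,f_Q$ with a common singular value $\tau\le1$, where
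\[
Q=e^{hk+o(k)},\qquad Q\tau^s=N^{sk}e^{o(k)} .
\]
Take $k=\lfloor s\log n/(2h)\rfloor$. Then $Q=n^{p/(2+p)+o(1)}$ and $\tau\sqrt n=N^ke^{o(k)}$. From $Q\le D^m$, $\tau\le1$ and (\ref{big}) we get, for large $n$,
\begin{equation}\label{mlog}
c\log n\le m\le C\log n,\quad\text{with $c,C$ independent of $\ell$.}
\end{equation}

For $\zeta\in\{\pm1\}^Q$ put $u_\zeta=(10\tau\sqrt n)^{-1}R^{\otimes k}\sum_j\zeta_jf_j$. The rows of $R^{\otimes k}$ have norm at most $1$. By Hoeffding's inequality and (\ref{big}), at least half of the $\zeta$ satisfy
\[
\|u_\zeta\|_\infty\le C\sqrt m/(\tau\sqrt n)=o(\theta^m).
\]
A Hamming ball of radius $Q/4$ has at most $2^Qe^{-Q/8}$ points. So we can choose at least $e^{Q/8}/2$ of these $\zeta$ at mutual distance at least $Q/4$. The resulting hypotheses satisfy
\[
|u|_A=\rho,\qquad|u-u'|_A\ge\rho,\qquad\rho^2=\frac{Q}{100\,n}=n^{-2/(2+p)+o(1)} .
\]

{\bf 3. Their forecasts differ.} Shift time so that the last observation is $Y_0$. Put $F_u=\E_{P_u}[x_T\mid W]$, and let $\lambda_u$ be the likelihood ratio of $W$ under $P_u$ and $P$. At most $M$ occurrences influence $(W,x_T)$. Conditioning on the skeleton gives
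\begin{equation}\label{lr}
\|\lambda_u-1\|^2\le(1+\rho^2)^M-1\le2M\rho^2,\qquad|\lambda_u-1|+|F_u-F_0|\le CM\theta^m .
\end{equation}

Position a pattern so that replacing $v_{k+1}=\mathbf a$ by $\mathbf a'$ first changes the signal at time $T$. Let $\Xi$ be the event that a pattern occurs there. Let $-m'$ be the last time at which the same replacement in $v_0$ changes the signal, so that $m'=m-O(1)$. Put $W_0=(Y_{-m'},\dots,Y_0)$ and $F_*=\E[x_T\mid W_0]$. The zones of $v_1,\dots,v_k$ lie in $[-m',0]$.

Expand the product $\prod_t(1+\psi_u\circ S^t)$. For an occurrence to the left of the chosen position, the sum over $v_0$ against $w\chi$ vanishes, because $\mathbf a$ and $\mathbf a'$ give the same signal on $[-m',T]$. For an occurrence to the right, the sum over $v_{k+1}$ vanishes for the same reason. For the chosen position itself, the sum over $v_{k+1}$ vanishes unless $x_T$ is involved. Hence $W_0$ has the same law under $P_u$ and $P$, and
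\begin{equation}\label{linear}
\E_{P_u}[x_T\mid W_0]-F_*=\mathcal Lu:=\Pr(\Xi\mid W_0)\,\chi_*\,\E[u\mid W_0,\Xi].
\end{equation}
Here $\chi_*=\E[\chi(v_0)\chi(v_{k+1})x_T\mid W_0,\Xi]$ is a bounded function of the observations in the two end zones, and its form does not depend on $k$. It is not identically zero, because the signals of $\mathbf a$ and $\mathbf a'$ differ at $-m'$ and at $T$. Given $\Xi$, it is independent of the last factor in (\ref{linear}), whose conditional $L^2$ norm is $|u|_A$.

By (\ref{mlog}) there is $K$, independent of $\ell$, such that $|W_0|^2>Km$ has probability at most $n^{-2}$ for every signal. Fix a small $\varepsilon>0$. Any word of length $m$ becomes a pattern after overwriting a fraction $O(1/\ell)$ of its symbols. Take $\ell$ large. Then $\Pr(\Xi)\ge e^{-\varepsilon m}$ by (\ref{gibbs}). Lemma~\ref{close}, applied to the libraries of $W_0$ with and without conditioning on $\Xi$, gives $\Pr(\Xi\mid W_0)\ge e^{-2\varepsilon m}$ on the ball $|W_0|^2\le Km$. For distinct hypotheses and large $n$ it follows that
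\begin{equation}\label{sep}
\|\mathcal L(u-u')\|^2\ge e^{-3\varepsilon m}\big(c_\ell\,\rho^2-Cn^{-2}\big)\ge e^{-4\varepsilon m}\rho^2 .
\end{equation}

We now pass from $W_0$ to $W$. Since $\E[\lambda_u\mid W_0]=1$,
\[
\mathcal Lu=\E[F_u-F_0\mid W_0]+\E[(\lambda_u-1)(F_u-F_*)\mid W_0].
\]
On the ball there are at least $cm$ disjoint stretches on which the posterior under $P$ has $\beta_j\le C$. Lemma~\ref{forget} and (\ref{lr}) give $|F_u-F_*|\le e^{-c_1m}$ there, with $c_1>0$ independent of $\ell$. So the last term above has norm at most $e^{-c_1m}\sqrt{2M}\,\rho+C/n$. For small $\varepsilon$ this is $o(e^{-2\varepsilon m}\rho)$. Subtracting the identities for $u$ and $u'$ and using (\ref{sep}), we obtain
\begin{equation}\label{sep2}
\|F_u-F_{u'}\|\ge\tfrac12e^{-2\varepsilon m}\rho .
\end{equation}

{\bf 4. The data do not distinguish them.} Let $P'_u$ be the law in which we redraw only the occurrences whose zones meet the record but not the times of $W$. Since $M\theta^m\to0$, the law of the record under $P_u$ dominates half of its law under $P'_u$.

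A record from $P'_u$ can be generated as follows. Take a realization of $P$ and, independently, $n$ independent copies $X_1,\dots,X_n$ of the observations on the zones of one redrawn pattern. Insert these successively in the redrawn occurrences. This leaves $W$ unchanged, so $W$ has its law under $P$ and is independent of $X=(X_j)$.

Let $\hat F$ be any forecast, which we may assume bounded. Then $\bar F=\E_{P'_u}[\hat F\mid X,W]$ is the same function for all $u$. By (\ref{window}) and Jensen's inequality, up to a negligible term,
\[
\mathcal R_n(\hat F,P_u)\ge\tfrac14\,\E_{P'_u}\|\bar F(X,\cdot)-F_u\|^2 .
\]
The law of $X$ has Kullback--Leibler divergence at most $n\rho^2=Q/100$ from its law for $u=0$. By Fano's inequality, any test among our hypotheses errs with average probability at least
\[
1-\frac{Q/100+\log2}{Q/8-\log2}\ge\frac12 .
\]
Apply this to the test that chooses the $F_u$ nearest to $\bar F(X,\cdot)$. By (\ref{sep2}) and (\ref{mlog}),
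\[
\max_u\mathcal R_n(\hat F,P_u)\ge c\,e^{-4\varepsilon m}\rho^2\ge n^{-2/(2+p)-C\varepsilon+o(1)} .
\]
Let $\varepsilon\downarrow0$ and then $p\uparrow d_{\cU}(\sigma)$. \qed

\medskip
The same construction shows that windows of fixed length are not enough. Given $M_0$, fix a pattern length with $m'\ge M_0$ and a small constant $u\ne0$. The cancellation in step 3 shows that $P_u$ and $P_{-u}$ have the same best forecast from the last $M_0$ observations. By (\ref{linear}), for one of these two systems every function of those observations has excess error at least $\|\mathcal Lu\|^2>0$. An SSA-LA rule with fixed window lengths, trained on an independent record of any length, is such a function.

\subsection{Proof of Theorem~\ref{prop}}\label{sprop}

(a) Additional noise multiplies $A_m$ by a contraction, so $\Psi_P$ does not increase with $\sigma$. Lemma~\ref{norm}(d) gives $\Psi_P(p)\le h_{\rm top}(\Omega)/p$.

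(b) Here $A_m=A_1^{\otimes m}$. By symmetry the uniform $\pi$ satisfies (\ref{lewis}), so it is optimal. Since $\E[\omega_0\mid Y_0]=\tanh(Y_0/\sigma^2)$, the singular values are $1$ and $\sqrt\eta$. Thus $\Psi_P(p)=p^{-1}\log(1+\eta^{p/2})$, which decreases strictly from $\infty$ to $0$.

(c) Let $B$ bound the oscillation of $H$ on $\cU$, and let $\sigma>B$ and $p\le1$. Translate the delay library so that $\sum_vw(v)x(v)=0$. Jensen's inequality gives $q\ge g\,e^{-B^2m/2\sigma^2}$. In terms of the orthonormal Hermite polynomials $\mathrm{He}_\alpha$,
\[
g(y-x)=g(y)\sum_\alpha\mathrm{He}_\alpha(y/\sigma)\,(x/\sigma)^\alpha/\sqrt{\alpha!}\,.
\]
So $A_m\mathrm{diag}(w)^{-1/2}$ is multiplication by $\sqrt{g/q}$ applied to a sum of rank-one operators of norms at most $(B/\sigma)^{|\alpha|}$. Summing $p$th powers gives
\begin{equation}\label{psiup}
\Psi_P(p)\le\frac{B^2}{4\sigma^2}-\frac1p\log\big(1-(B/\sigma)^p\big).
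\end{equation}

For the converse, let $\sigma\ge1$ and take $P\in\cU$ depending on finitely many symbols, with $H$ not constant. Choose $\mathbf c$ as above. By mixing there are words $\mathbf a,\mathbf a'$ of some length $\ell$ that fit between two copies of $\mathbf c$ and give different signals. Keep only the columns of $A_m$ indexed by $\mathbf cv_1\mathbf c\cdots v_k\mathbf c$ with $v_j\in\{\mathbf a,\mathbf a'\}$, all extended in the same way. Reduce their weights to a common value $e^{-Cm}$. Replace $q$ in the denominator by its upper bound $\prod_tg_*(y_t)$, where $g_*(y)=\max_{|x|\le\|H\|_\infty}g(y-x)$. By Lemma~\ref{norm}(b), none of these operations increases $N_p$.

The result is $e^{-Cm}$ times a tensor product of $k$ equal two-column operators and at most $m$ single columns. We have $\int(1+y^2/\sigma^2)g_*\,dy\le C$. Pair the columns with $\sqrt{\prod g_*}$ and with $(y_t/\sigma)\sqrt{\prod g_*}$, where $t$ is a time at which the two signals differ. This shows that the single columns have norm at least $c$, and that the two singular values are at least $c$ and $c/\sigma$. Taking $R=I$ in Lemma~\ref{norm} and using $s\le p$, we get
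\begin{equation}\label{psilow}
\Psi_P(p)\ge-C+\frac cs\log(1+\sigma^{-s})\ge-C+\frac{c\,\sigma^{-p}}{2p},
\end{equation}
with constants independent of $p$ and $\sigma$.

Put $p=(1\pm\varepsilon)\log\log\sigma/\log\sigma$. As $\sigma\to\infty$, the quantity $\sigma^{-p}/p$ tends to $0$ for the upper sign and to $\infty$ for the lower one. So (\ref{psiup}) and (\ref{psilow}) give the asymptotics. Positivity for all $\sigma$ then follows from (a). \qed

\section{Conclusion}

The numerical gain of SSA-LA over LA left open how close a forecast of a noisy series can come to the ideal one. For the systems (\ref{model}), the answer is given by the singular spectrum of the LA operator. On every bounded open class the least excess error is $n^{-2/(2+d(\sigma))+o(1)}$. One algorithm attains it for all these classes and all noise levels, and no other filter or choice of neighbors improves the exponent. Stronger noise makes the ideal forecast less accurate, but it also hides fine structure that would otherwise have to be learned. The exponent therefore tends to the parametric value $1$, although it never reaches it.

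These results have three limitations. They are asymptotic at fixed $\sigma$, and the algorithm searches through more than polynomially many candidates, so we make no claim about its practical performance on short records. For classes that are not open, such as physical measures of very smooth maps, Theorem~\ref{up} is only an upper bound. Finally, the proofs use a finite Markov coding, and they do not cover the Lorenz and Mackey--Glass series tested in \cite{LIK}.

\end{document}
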